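\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Pb}{\mathrm{pr}}
\newcommand{\T}{\intercal}

\title{An Elementary Proof of the Universal Calibration Theorem\\
for Heavy-tailed Combination Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dependent $p$-values are commonly pooled by moving them to a heavy-tailed scale and applying a
homogeneous function. Chakraborty, Guo, Shedden and Stoev showed that, on a non-negative scale
with tail index one, the weighted averages are exactly the continuous homogeneous functions that
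give the correct asymptotic level under all multivariate regularly varying dependence. We give a
short proof of their theorem, under the same hypotheses, that uses nothing about multivariate
regular variation beyond its definition. Calibration of a weighted average follows from two
inequalities for truncated sums. The converse follows from computing the level in one explicit
family of examples, in which every $p$-value is a piecewise linear function of the same uniform
variable.
\end{abstract}

\section{Introduction}

Evidence against a global null hypothesis frequently comes as a list of $p$-values
$P_1,\dots,P_d$, whose null distribution has Uniform$(0,1)$ margins but is otherwise unknown.
A \emph{heavy-tailed combination test} pools them using a heavy-tailed distribution function $F$
and a combination function $h$. One sets
\begin{equation}\label{e:X}
X_i:=Q(P_i),\quad i=1,\dots,d,\qquad\text{where } Q(p):=\inf\{x: F(x)\ge 1-p\},
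\end{equation}
and rejects at level $\alpha$ if $h(X)>Q(\alpha)$, where $X=(X_i)_{i=1}^d$. Each $X_i$ has
distribution function $F$ under the null, and the test treats $h(X)$ as if it did too.
The best known instances take $h$ to be a weighted average. A Pareto $F$ then gives the harmonic
mean $p$-value \citep{good1958,wilson2019}, and a Cauchy $F$ gives the test of
\citet{liuxie2020}.

One would like the ratio of the actual level to the nominal one to approach $1$ as
$\alpha\downarrow0$, for as many dependence structures as possible. \citet{cgss2025} call a test
\emph{universally calibrated} if this happens whenever $X$ is multivariate regularly varying.
Their main result, Theorem~5 in that paper, concerns distribution functions with
\begin{equation}\label{e:F}
F(0-)=0,\qquad \bar F(x):=1-F(x)\sim 1/x,\quad x\to+\infty .
\end{equation}
It states that a continuous homogeneous $h$ gives a universally calibrated test precisely when
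$h$ is a weighted average.

The sufficiency half originates in work on risk aggregation
\citep{barbe2006,embrechts2009}; for combination tests, see also \citet{gui2025} and
\citet{liu2026}. It is usually derived from the homogeneity of the exponent measure and its
decomposition into radial and angular parts. For the necessity half, the only proof known to us
is that of \citet{cgss2025}. They express the asymptotic level as an integral against the
angular measure \citep{janssen2023}, and realize every admissible angular measure through a
multivariate form of the lemma of \citet{breiman1965} and a change of margins. Linearity then
comes from a general theorem on integrals under linear constraints, which they prove by
perturbation and projection, and the signs of the weights from an anti-dominance condition.

In this paper, we prove both halves without any of these tools. In \S\ref{sec:linear}, regular
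variation serves only to show that the asymptotic level of a weighted average exists; truncated
means then force it to be correct. In \S\ref{sec:char}, we write down exactly uniform
$p$-values, indexed by a point $a$ of the unit cube, for which the ratio of levels tends to
\[
h(a)+\sum_{i=1}^d(1-a_i)\,h(e_i),
\]
where $e_1,\dots,e_d$ are the coordinate vectors. Setting this equal to $1$ displays $h$ as a
weighted average. The deepest result we invoke is the bounded convergence theorem.

The theorem itself is due to \citet{cgss2025}, and our devices also have precedents.
Subadditivity of truncated means was used to bound the tails of sums by \citet{foss2007} and,
for dependent summands, by \citet[proof of Theorem~3.1]{yuen2011}; we pair it with a matching
lower bound. Building copulas from measure-preserving maps is standard \citep{vitale1996}; see
\citet{yanpaisan2026} for piecewise linear maps like ours. The extremes in our examples follow
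the common-shock pattern of \citet{marshall1967}; see also \citet{segers2012}. Finally, weighted
averages play a similar role in the merging of e-values \citep{wang2025}, where
\citet{clerico2025} obtained a short proof from finitely supported laws and a separating
hyperplane.

\section{Regular variation and calibration of linear combination tests}\label{sec:linear}

\subsection{Regular variation and universal calibration}

We assume \eqref{e:F} throughout, so that $X$ takes values in $\R_+^d=[0,\infty)^d$. We write
$x\wedge y$ for $\min(x,y)$ and $\partial A$ for the boundary of a set $A\subset\R^d$.
A function $h:\R_+^d\to\R_+$ is \emph{$1$-positively-homogeneous} if $h(cx)=c\,h(x)$ for all
$c>0$ and $x\in\R_+^d$; in particular, $h(0)=0$. The next two definitions are those used by
\citet{cgss2025}, with the standard finiteness requirement on $\mu$ \citep{hult2006} written out.

\begin{definition}[multivariate regular variation]\label{d:mrv}
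We call $X$ multivariate regularly varying if, for some positive function $b(t)\to\infty$ and
some non-zero Borel measure $\mu$ on $\R^d\setminus\{0\}$ that is finite on sets bounded away
from the origin,
\[
b(t)\,\Pb(X\in tA)\to\mu(A),\qquad t\to+\infty,
\]
whenever $A$ is a Borel set bounded away from the origin with $\mu(\partial A)=0$.
\end{definition}

\begin{definition}[universal calibration]\label{d:univ}
The $(F,h)$-combination test is universally calibrated if
$\Pb\{h(X)>t\}/\bar F(t)\to1$, or equivalently
\[
t\,\Pb\{h(X)>t\}\to1,\qquad t\to+\infty,
\]
for every vector $(P_i)_{i=1}^d$ with Uniform$(0,1)$ margins such that $X$ in \eqref{e:X} is
multivariate regularly varying.
\end{definition}

\subsection{Calibration through truncated means}

We begin with the sufficiency half.

\begin{proposition}[linear combination tests]\label{p:linear}
Let $h(x)=w^\T x$, where $w\in\R_+^d$ and $\sum_i w_i=1$. Then the $(F,h)$-combination test is
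universally calibrated.
\end{proposition}

\begin{proof}
Let $X$ be multivariate regularly varying and put $S:=w^\T X$. We first show that
$t\,\Pb(S>t)$ converges. Since $\mu\ne0$, some index $j$ has $\mu(\{x:x_j\ne0\})>0$.
For $c>0$, the sets
\[
A_c:=\{x: w^\T x>c\},\qquad B_c:=\{x:|x_j|>c\}
\]
are bounded away from the origin, and $\mu(B_c)>0$ when $c$ is small. The boundaries
$\partial A_c$ are disjoint for different $c$, and so are the $\partial B_c$. As $\mu$ is
$\sigma$-finite, only countably many of them have positive measure. We may thus fix $c$ with
$\mu(B_c)>0$ and $\mu(\partial A_c)=\mu(\partial B_c)=0$, and then
\[
\frac{\Pb(S>ct)}{\bar F(ct)}=\frac{b(t)\,\Pb(X\in tA_c)}{b(t)\,\Pb(X\in tB_c)}
\to\frac{\mu(A_c)}{\mu(B_c)}=:L<\infty .
\]
By \eqref{e:F}, this means that $t\,\Pb(S>t)\to L$.

It remains to show that $L=1$. Any random variable $Y\ge0$ satisfies
$\E(Y\wedge t)=\int_0^t\Pb(Y>s)\,ds$. Hence, for $\lambda\in[0,\infty)$,
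\[
t\,\Pb(Y>t)\to\lambda\quad\Longrightarrow\quad \E(Y\wedge t)/\log t\to\lambda .
\]
This applies to $X_i$, $S$ and $w_iX_i$, with $\lambda=1$, $L$ and $w_i$, respectively.
Because $x\mapsto x\wedge t$ is concave and subadditive on $\R_+$, we have
\begin{equation}\label{e:sandwich}
\sum_{i=1}^d w_i\,(X_i\wedge t)\;\le\;S\wedge t\;\le\;\sum_{i=1}^d\{(w_iX_i)\wedge t\}.
\end{equation}
Taking expectations, dividing by $\log t$ and letting $t\to+\infty$ gives
$\sum_i w_i\le L\le\sum_i w_i$, so $L=1$.
\end{proof}

\begin{remark}
The bounds \eqref{e:sandwich} hold for every joint law of the $p$-values. Under arbitrary
dependence, therefore, the only possible limit of $t\,\Pb(S>t)$ is $1$.
\end{remark}

\section{Identifying the universally calibrated tests}\label{sec:char}

\subsection{On $p$-values driven by one uniform variable}

Fix $a\in(0,1)^d$ with distinct coordinates. Cut the unit interval at $a_i$ and stretch each of
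the two pieces back to unit length:
\begin{equation}\label{e:maps}
p_i(u):=\begin{cases}
u/a_i, & 0<u<a_i,\\
(u-a_i)/(1-a_i), & a_i<u<1.
\end{cases}
\end{equation}
Take a single $U\sim\text{Uniform}(0,1)$ and let $P_i:=p_i(U)$ for $i=1,\dots,d$. Each $P_i$ is
exactly uniform, since $\Pb(P_i\le p)=a_ip+(1-a_i)p=p$. When $U$ is near $0$, all the $p$-values
are small together; when $U$ is just above $a_i$, only $P_i$ is small. The following lemma adds
up these $d+1$ contributions to the level.

\begin{lemma}\label{l:example}
For these $p$-values, the vector $X$ in \eqref{e:X} is multivariate regularly varying.
Moreover, for every continuous, $1$-positively-homogeneous $h:\R_+^d\to\R_+$,
\begin{equation}\label{e:level}
t\,\Pb\{h(X)>t\}\to h(a)+\sum_{i=1}^d(1-a_i)\,h(e_i),\qquad t\to+\infty .
\end{equation}
\end{lemma}

\begin{proof}
We have $Q(p)>x$ if and only if $\bar F(x)>p$. Taking $x=(1\pm\varepsilon)/p$ and using
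\eqref{e:F} shows that $p\,Q(p)\to1$ as $p\downarrow0$. As $Q$ is non-increasing, there is then a
constant $C$ such that $0\le Q(p)\le C/p$ for all $p\in(0,1)$.

Put $a_0:=0$. The points $a_1,\dots,a_d$ cut $(0,1)$ into $d+1$ intervals
$(a_k,a_k+\ell_k)$, $k=0,\dots,d$. Write $X(u)$ for the value of $X$ when $U=u$, and let
\[
y_k(r):=r\,X(a_k+r),\qquad 0<r<\ell_k .
\]
On each interval, every $p_i$ is positive and affine with slope greater than $1$. Hence
$p_i(a_k+r)\ge r$, and so $y_k(r)\in[0,C]^d$. For $k=0$, we have $p_i(r)=r/a_i$ for all $i$.
For $k\ge1$, we have $p_k(a_k+r)=r/(1-a_k)$, whereas $p_i(a_k+r)\ge p_i(a_k)>0$ for $i\ne k$.
Consequently, as $r\downarrow0$,
\[
y_k(r)\to v_k,\qquad\text{where } v_0:=a \text{ and } v_k:=(1-a_k)e_k \text{ for } k\ge1 .
\]

Let $A$ be a Borel set bounded away from the origin, say $\|x\|_\infty\ge\delta>0$ on $A$.
Substituting $u=a_k+s/t$ on the $k$th interval gives
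\begin{equation}\label{e:subst}
t\,\Pb(X\in tA)=t\int_0^1 1_A\{X(u)/t\}\,du
=\sum_{k=0}^d\int_0^{t\ell_k}1_A\{y_k(s/t)/s\}\,ds .
\end{equation}
The integrands on the right vanish for $s>C/\delta$. By bounded convergence,
\begin{equation}\label{e:mu}
t\,\Pb(X\in tA)\to\mu(A):=\sum_{k=0}^d\int_0^\infty 1_A(v_k/s)\,ds,
\end{equation}
provided that, for each $k$, the $k$th integrand tends to $1_A(v_k/s)$ for almost every $s$.

The formula for $\mu$ defines a non-zero Borel measure on $\R^d\setminus\{0\}$, finite on sets
bounded away from the origin. If $\mu(\partial A)=0$, then $v_k/s\notin\partial A$ for almost
every $s$, so the proviso holds. Thus $X$ is multivariate regularly varying, with $b(t)=t$.

Finally, take $A=\{x\in\R_+^d:h(x)>1\}$, which is bounded away from the origin because $h$ is
continuous and $h(0)=0$. The $k$th integrand in \eqref{e:subst} is now the indicator of
$s<h\{y_k(s/t)\}$. For every $s\ne h(v_k)$, it tends to the indicator of $s<h(v_k)$, which is
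$1_A(v_k/s)$. Hence \eqref{e:mu} holds with $\mu(A)=\sum_{k=0}^d h(v_k)$, and this is
\eqref{e:level}.
\end{proof}

\subsection{The characterization}

We can now state and prove the result in full.

\begin{theorem}[{\citealp[Theorem~5]{cgss2025}}]\label{t:main}
Suppose that the distribution function $F$ satisfies \eqref{e:F} and that $h:\R_+^d\to\R_+$ is
continuous and $1$-positively-homogeneous. The following are equivalent.
\begin{enumerate}
\item[(i)] The $(F,h)$-combination test is universally calibrated.
\item[(ii)] There are $w_1,\dots,w_d\ge0$ with $\sum_i w_i=1$ such that
$h(x)=\sum_{i=1}^d w_ix_i$ for all $x\in\R_+^d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{p:linear} shows that (ii) implies (i). Assume (i) and put $w_i:=h(e_i)\ge0$.
By Lemma~\ref{l:example},
\[
h(a)+\sum_{i=1}^d(1-a_i)\,w_i=1
\]
for every $a\in(0,1)^d$ with distinct coordinates, and so, by continuity, for every
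$a\in[0,1]^d$. Taking $a=0$ gives $\sum_i w_i=1$. The identity then reads $h(a)=\sum_i w_ia_i$
on $[0,1]^d$, and homogeneity extends it to $\R_+^d$.
\end{proof}

\begin{remark}
The proof shows that a test which is calibrated on the $d$-parameter family \eqref{e:maps} is
already universally calibrated. For any $h$ as in Theorem~\ref{t:main} that is not a weighted
average, some member of this family exhibits the failure, and \eqref{e:level} gives its size.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem[Barbe et~al.(2006)]{barbe2006}
Barbe, P., Foug\`eres, A.-L. and Genest, C. (2006).
On the tail behavior of sums of dependent risks.
\emph{ASTIN Bull.} \textbf{36}, 361--373.

\bibitem[Breiman(1965)]{breiman1965}
Breiman, L. (1965).
On some limit theorems similar to the arc-sin law.
\emph{Theory Probab. Appl.} \textbf{10}, 323--331.

\bibitem[Chakraborty et~al.(2025)]{cgss2025}
Chakraborty, P., Guo, F.~R., Shedden, K. and Stoev, S. (2025).
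On the universal calibration of heavy-tailed combination tests.
arXiv:2509.12066.

\bibitem[Clerico(2025)]{clerico2025}
Clerico, E. (2025).
A simple geometric proof for the characterisation of e-merging functions.
arXiv:2512.09708.

\bibitem[Embrechts et~al.(2009)]{embrechts2009}
Embrechts, P., Lambrigger, D.~D. and W\"uthrich, M.~V. (2009).
Multivariate extremes and the aggregation of dependent risks: examples and counter-examples.
\emph{Extremes} \textbf{12}, 107--127.

\bibitem[Foss and Korshunov(2007)]{foss2007}
Foss, S. and Korshunov, D. (2007).
Lower limits and equivalences for convolution tails.
\emph{Ann. Probab.} \textbf{35}, 366--383.

\bibitem[Good(1958)]{good1958}
Good, I.~J. (1958).
Significance tests in parallel and in series.
\emph{J. Amer. Statist. Assoc.} \textbf{53}, 799--813.

\bibitem[Gui et~al.(2025)]{gui2025}
Gui, L., Mao, T., Wang, J. and Wang, R. (2025).
Validity and power of heavy-tailed combination tests under asymptotic dependence.
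arXiv:2508.05818.

\bibitem[Hult and Lindskog(2006)]{hult2006}
Hult, H. and Lindskog, F. (2006).
Regular variation for measures on metric spaces.
\emph{Publ. Inst. Math. (Beograd) (N.S.)} \textbf{80}(94), 121--140.

\bibitem[Jan{\ss}en et~al.(2023)]{janssen2023}
Jan{\ss}en, A., Neblung, S. and Stoev, S. (2023).
Tail-dependence, exceedance sets, and metric embeddings.
\emph{Extremes} \textbf{26}, 747--785.

\bibitem[Liu(2026)]{liu2026}
Liu, T. (2026).
Copula geometry and second-order calibration of heavily right aggregation.
arXiv:2609.29658.

\bibitem[Liu and Xie(2020)]{liuxie2020}
Liu, Y. and Xie, J. (2020).
Cauchy combination test: a powerful test with analytic $p$-value calculation under arbitrary
dependency structures.
\emph{J. Amer. Statist. Assoc.} \textbf{115}, 393--402.

\bibitem[Marshall and Olkin(1967)]{marshall1967}
Marshall, A.~W. and Olkin, I. (1967).
A multivariate exponential distribution.
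\emph{J. Amer. Statist. Assoc.} \textbf{62}, 30--44.

\bibitem[Segers(2012)]{segers2012}
Segers, J. (2012).
Max-stable models for multivariate extremes.
arXiv:1204.0332.

\bibitem[Vitale(1996)]{vitale1996}
Vitale, R.~A. (1996).
Parametrizing doubly stochastic measures.
In \emph{Distributions with Fixed Marginals and Related Topics},
IMS Lecture Notes Monogr. Ser. \textbf{28}, 358--364.

\bibitem[Wang(2025)]{wang2025}
Wang, R. (2025).
The only admissible way of merging arbitrary e-values.
\emph{Biometrika} \textbf{112}, asaf020.

\bibitem[Wilson(2019)]{wilson2019}
Wilson, D.~J. (2019).
The harmonic mean $p$-value for combining dependent tests.
\emph{Proc. Natl. Acad. Sci. USA} \textbf{116}, 1195--1200.

\bibitem[Yanpaisan et~al.(2026)]{yanpaisan2026}
Yanpaisan, N., Santiwipanont, T., Scherer, M. and Sumetkijakan, S. (2026).
Tau-rho equality and other dependence measures of a subclass of factorizable copulas.
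arXiv:2608.19608.

\bibitem[Yuen and Yin(2011)]{yuen2011}
Yuen, K.~C. and Yin, C. (2011).
Asymptotic results for tail probabilities of sums of dependent heavy-tailed random variables.
arXiv:1101.4056.

\end{thebibliography}

\end{document}
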